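# Relativistic corrections to $X(3860)$ production with a $J/\psi$ in $e^+e^-$ annihilation

Claude

*Autonomous unpublished manuscript*

## Abstract

We calculate the relative-order-$v^2$ corrections to $e^+e^-\to J/\psi+\chi_{cJ}(nP)$ in nonrelativistic QCD (NRQCD) and apply them to the $X(3860)$. Existing NRQCD predictions for these processes reach two loops but remain at lowest order in $v$. For all ten helicity amplitudes we obtain in closed form the tree-level coefficients of the three $\mathcal O(v^2)$ matrix elements. The two kinetic coefficients are exact in $N_c$, and the chromoelectric one is given at leading order in $1/N_c$. For $J=0$ we also sum the kinetic terms of the $P$-wave state to all orders. With potential-model matrix elements, the $0^{++}$ cross section falls by 20–35%, and the $2^{++}$ cross section lies an order of magnitude below the Belle data. Matrix elements of natural size change the $J/\psi$ angular distribution only mildly and cannot explain the one measured in $J/\psi+\chi_{c0}(1P)$.

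## I. Introduction

The $X(3860)$ was found by the Belle collaboration in 2017, in an amplitude analysis of $e^+e^-\to J/\psi D\bar D$ [1]. Its mass is about $3862$ MeV, and $J^{PC}=0^{++}$ is preferred to $2^{++}$ by $2.5\sigma$, which makes it a candidate for the $\chi_{c0}(2P)$.

In 2022, Zhang, Li, Jiang and Sun [2] computed its production rate at next-to-leading order (NLO) in NRQCD [3]. They reproduced the measured cross section with the $0^{++}$ assignment but not with $2^{++}$, and they reported a mismatch in the $J/\psi$ angular distribution. Both meson masses were set to $2m_c$ to preserve gauge invariance.

The short-distance coefficients are the same as for $J/\psi+\chi_{cJ}(1P)$. They are known at leading order (LO) [4], at one loop [5, 6] and at two loops [7, 8], and the two-loop phenomenology was recently updated [9]. All of this work is at lowest order in $v$. Relativistic corrections have long been available for $J/\psi+\eta_c$ [10, 11], but Ref. [8] notes that they are still missing for $J/\psi+\chi_{cJ}$. They matter especially for a $2P$ state: for the charm masses used in Ref. [2], $(M_X-2m_c)/m_c$ is 0.21 or 0.76.

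The closest earlier study is the quark-model calculation of the $1P$ cross sections by Elekina and Martynenko [12]; see also the light-cone estimate in Ref. [13]. Both keep only the $c\bar c$ Fock state. For a $P$ wave, however, an operator containing the chromoelectric field enters at the same order as the kinetic corrections. This was shown for $\chi_{cJ}\to\gamma\gamma$ in Ref. [14] and for $e^+e^-\to\chi_{cJ}+\gamma$ in Ref. [15].

Here we calculate both kinds of correction to $J/\psi+\chi_{cJ}$, which allows the physical meson masses to be used without losing gauge invariance. Section II derives the coefficients, Sec. III applies them to the $X(3860)$, and Sec. IV summarizes. Intermediate expressions are collected in the Appendix.

## II. Calculation formalism

Let the labels 1 and 2 refer to the $J/\psi$ and to $X=\chi_{cJ}(nP)$, and let $r=4m_c^2/s$. The cross section is [6]

$$\sigma=\frac{\alpha}{6s^2}\frac{|\mathbf P|}{\sqrt s}\sum_{\lambda_1,\lambda_2}|\mathcal A^J_{\lambda_1\lambda_2}|^2, \tag{1}$$

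where $\mathbf P$ is the $J/\psi$ momentum, $|\lambda_1-\lambda_2|\le1$, and $|\mathcal A^J_{-\lambda_1,-\lambda_2}|=|\mathcal A^J_{\lambda_1\lambda_2}|$. As in Ref. [2], we omit purely electromagnetic diagrams and the width of $X$.

With $\mathbf K=-\frac i2\overleftrightarrow{\mathbf D}$, the leading operators are $\psi^\dagger\sigma^a\chi$ and $\psi^\dagger\sigma^aK^b\chi$. At relative order $v^2$ one needs these two operators with an extra $\mathbf K^2/m_c^2$, and also $\psi^\dagger\sigma^agE^b\chi$ [14, 15]. We denote the three matrix elements, divided by the leading ones, by $v_1^2$, $v_2^2$ and $\xi$. In the notation of Ref. [15], $\xi=-\langle\mathcal T_8\rangle/(2m_c\langle\mathcal O_1\rangle)$. The NRQCD equations of motion give the Gremm–Kapustin relations [14–16]

$$M_1=m_c(2+v_1^2),\qquad M_2=m_c(2+v_2^2+\xi). \tag{2}$$

Up to phases, the factorized amplitudes are

$$\mathcal A^J_{\lambda_1\lambda_2}=\frac{4ee_c\alpha_sC_FR_{1S}(0)R'_{nP}(0)}{m_c^3}\sqrt{\frac{M_1M_2}{4m_c^2}}\;r^{(1+|\lambda_1+\lambda_2|)/2}\,\mathcal N\,c^J_{\lambda_1\lambda_2}, \tag{3}$$

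$$c=c^{\rm LO}+v_1^2\,c^{\psi}+v_2^2\,c^{X}+\xi\,c^{E}. \tag{4}$$

The constants $\mathcal N$ are listed in Table I, and the overall normalization is that of the LO result [6]. Our task is to find $c^\psi$, $c^X$ and $c^E$. We set $m_c=1$ in the rest of this section.

*The $c\bar c+c\bar c$ amplitude.* Give the quark and antiquark of pair $i$ the momenta $p_i=E_iu_i+q_i$ and $\bar p_i=E_iu_i-q_i$, where $u_i\cdot q_i=0$ and $E_i^2=1+\mathbf q_i^2$. In the rest frame of pair 2 we take $u_1=(w,0,0,h)$, with $h^2=w^2-1$. Three-vectors with label $i$ always refer to the rest frame of pair $i$. The photon has momentum $Q=2E_1u_1+2E_2u_2$ and polarization $e$, with $e\cdot Q=0$. Then

$$1/r=E_1^2+E_2^2+2wE_1E_2,\qquad \rho_1\equiv E_1+wE_2,\qquad\rho_2\equiv E_2+wE_1. \tag{5}$$

For a spin triplet with spin vector $\boldsymbol\epsilon$, multiplying out the Dirac spinors gives

$$\Pi\equiv\sqrt2\,v\bar u=-t+\not{V}+\not{W}\not{u}+\tfrac12[\not{q},\not{\epsilon}]\not{u}, \tag{6}$$

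$$t=\mathbf q\cdot\boldsymbol\epsilon,\qquad \mathbf V=E\boldsymbol\epsilon-\frac{t\,\mathbf q}{E+1},\qquad \mathbf W=\boldsymbol\epsilon+\frac{t\,\mathbf q}{E+1}.$$

The last term of $\Pi$ is dual to $\mathbf A=\mathbf q\times\boldsymbol\epsilon$. In $\tilde\Pi\equiv\gamma^\alpha\Pi\gamma_\alpha$, the four terms of Eq. (6) are multiplied by $4,-2,0,2$.

The four tree diagrams form two charge-conjugate pairs that contribute equally. We keep the pair in which the gluon has momentum $k=p_1+\bar p_2$. With $F=\not{Q}\not{e}$ and ${\rm tr}=\frac14{\rm Tr}$, the Dirac equation gives, up to a constant,

$$\mathcal M=\frac2{k^2}\left\{\frac{{\rm tr}[\tilde\Pi_2(F-2\bar p_1\cdot e)\Pi_1]}{s-2Q\cdot\bar p_1}+\frac{{\rm tr}[\tilde\Pi_1\Pi_2(F+2p_2\cdot e)]}{s-2Q\cdot p_2}\right\}. \tag{7}$$

Call the two traces $4n_A$ and $4n_B$, and write $z_i=q_{iz}$. Then

$$\mathcal M=\frac1d\left[\frac{n_A}{E_2(\rho_2+hz_1)}+\frac{n_B}{E_1(\rho_1+hz_2)}\right], \tag{8}$$

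$$d=1+wE_1E_2+h(E_1z_2+E_2z_1)+wz_1z_2+\mathbf q_{1\perp}\cdot\mathbf q_{2\perp}.$$

Define $f(U,U')=(Q\cdot U)(e\cdot U')-(Q\cdot U')(e\cdot U)$. The traces are

$$\begin{aligned}2n_A&=-2(\bar p_1\cdot e)G+2t_2f(W_1,u_1)+f(V_1,V_2)-f(A_1,A_2)+H,\\ 2n_B&=2(p_2\cdot e)G+2t_1f(W_2,u_2)+f(V_1,V_2)-f(A_1,A_2)-H,\\ G&=2t_1t_2-V_1\cdot V_2+A_1\cdot A_2,\\ H&=[V_2\,Q\,e\,|\,q_1\,\epsilon_1\,u_1]-[V_1\,Q\,e\,|\,q_2\,\epsilon_2\,u_2],\end{aligned} \tag{9}$$

where $[\cdots|\cdots]$ is the determinant of the scalar products between the two triples. Equations (8) and (9) are exact in both relative momenta.

We project onto the $S$ and $P$ waves by averaging over the directions of $\mathbf q_1$ and $\mathbf q_2$:

$$\mathcal F^{ab}=\frac1{E_1E_2}\Big\langle\frac{3q_2^b}{\mathbf q_2^2}\,\mathcal M(\boldsymbol\epsilon_2\text{ along axis }a)\Big\rangle. \tag{10}$$

The prefactor converts the spinors to nonrelativistic normalization. There are ten independent components, defined in Table V: $\sqrt r\,L_{1,\dots,4}$ for a longitudinal photon and $T_{1,\dots,6}$ for a transverse one. The trace, antisymmetric part and symmetric traceless part in $ab$ give $J=0,1,2$, and lead to the combinations in Table I.

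For free pairs $v_i^2=\mathbf q_i^2$ and $\xi=0$. The expansion of Eq. (10), carried out in the Appendix, therefore determines $c^\psi$ and $c^X$.

*The chromoelectric term.* To find $c^E$, we produce pair 2 as a color octet together with one external gluon. The matching is simplest in a spatially uniform background field. We set $\mathbf q_1=\mathbf q_2=0$ and give the gluon momentum $l=\delta\,u$ and polarization $\eta$, where $u\equiv u_2$ and $\eta\cdot u=0$.

On the NRQCD side, neither constituent of pair 2 can emit this gluon. All three-momenta vanish, and no parity-even vertex can be built from $\boldsymbol\eta$ and the spin. Only contact terms remain, and the leading operator gives its two-particle value with $\mathbf q_2\to\boldsymbol\eta$. This state has $v_2^2=0$ and energy $2+\delta$, so Eq. (2) gives $\xi=\delta$. Operators that vanish by the gluon equation of motion start at $\mathcal O(\delta^2)$. Hence $c^E$ is the term linear in $\delta$ of the QCD amplitude.

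The QCD diagrams fall into three separately gauge-invariant color structures:

1. $C_F$: emission from the stretch of charm line that runs between the two hard-gluon vertices through pair 2.
2. $-1/(2N_c)$: emission from the stretch that runs through pair 1.
3. $T_F$: the hard gluon itself turns into pair 2.

The three-gluon vertex carries $C_A/2=C_F+1/(2N_c)$ and is shared between the first two structures.

We calculate the first structure, which is the whole amplitude at leading order in $1/N_c$. The other two contain the propagator $1/(u_1\cdot l)$ of a $J/\psi$ constituent. They therefore involve soft exchange between the mesons, of the kind analyzed in Ref. [17], which lies outside Eq. (4). We have not calculated them.

Now $\Pi_i=\not{\epsilon}_i(1+\not{u}_i)$. Put $k=u_1+u$, $k'=k+l$ and $Y=F+2u\cdot e$. Emission from the quark or antiquark leg replaces $\Pi_2$ by $\Pi_2\not{\eta}/(2+\delta)$ or $\not{\eta}\Pi_2/(2+\delta)$, respectively. By current conservation, the three-gluon vertex reduces to $\Gamma_{\alpha\beta}=2k\cdot\eta\,g_{\alpha\beta}+2(\eta_\alpha l_\beta-l_\alpha\eta_\beta)$. In the normalization of Eq. (7), the seven diagrams sum to

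$$\begin{aligned}\mathcal G={}&\frac2{D_A}{\rm tr}\Big\{\Big[\frac{\gamma^\alpha}{2+\delta}\Big(\frac{\Pi_2\not{\eta}}{k^2}+\frac{\not{\eta}\Pi_2}{k'^2}\Big)\gamma_\alpha+\frac{\Gamma_{\alpha\beta}\gamma^\alpha\Pi_2\gamma^\beta}{k^2k'^2}\Big](F-2u_1\cdot e)\Pi_1\Big\}\\&+\frac2{D_B}{\rm tr}\Big\{\Big[\frac{\tilde\Pi_1\not{\eta}}{(2+\delta)k'^2}+\frac{\Gamma_{\alpha\beta}\gamma^\beta\Pi_1\gamma^\alpha}{k^2k'^2}\Big]\Pi_2Y\Big\}\\&+\frac2{k^2D_0}{\rm tr}\Big\{\tilde\Pi_1\Pi_2\Big[\frac{\not{\eta}(Y+2\delta\,u\cdot e)}{2+\delta}-\frac{Y(\delta\not{\eta}\not{u}-4u_1\cdot\eta)}{D_B}+2e\cdot\eta\Big]\Big\}.\end{aligned} \tag{11}$$

Here $D_A=(Q-u_1)^2-1$, $D_B=(Q-u)^2-1$ and $D_0=(2u_1+u)^2-1$. The last line combines the two orderings of the photon and the external gluon on the outgoing quark, after the propagator numerators are commuted onto the spinor. Its expansion in $\delta$ is given in the Appendix.

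*Results.* The Appendix expands the amplitudes at fixed $\nu=1/(1+w)$. By Eq. (5), to this order,

$$\nu=2r\left[1+\tfrac12(v_1^2+v_2^2+\xi)\right]. \tag{12}$$

To pass to fixed $s$, we add $\frac12\nu\,d/d\nu$ of the LO value of $L_j$ or $T_j$ to each of its three corrections and set $\nu=2r$. This gives Table I, our main result. Its entries can be added directly to the two-loop coefficients of Refs. [7, 8].

**Table I.** The coefficients in Eqs. (3) and (4). The last column holds at leading order in $1/N_c$.

| $J;\lambda_1\lambda_2$ | $\mathcal N$ | $c$ | $c^{\rm LO}$ | $c^\psi$ | $c^X$ | $c^E$ |
|---|---|---|---|---|---|---|
| 0; 00 | 1 | $\frac{L_1+2L_2}2$ | $1+10r-12r^2$ | $-\frac{1-5r+68r^2-84r^3}3$ | $-\frac{9+16r+212r^2-200r^3}{10}$ | $\frac{1-20r+24r^2-8r^3}2$ |
| 0; 10 | 1 | $\frac{T_3+2T_4+T_5+T_6}{2r}$ | $9-14r$ | $\frac{13-176r+192r^2}6$ | $-\frac{25+192r-208r^2}{10}$ | $-\frac{7+2r+8r^2}2$ |
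| 1; 10 | $\sqrt6$ | $\frac{T_5-T_6}{4r}$ | $r$ | $-\frac{4-21r+12r^2}6$ | $-\frac{2-r+2r^2}5$ | $-\frac{2-7r}2$ |
| 1; 01 | $\sqrt6$ | $\frac{T_1-T_2}{4r}$ | $2-7r$ | $\frac{3-35r+48r^2}3$ | $-\frac{81r-104r^2}{10}$ | $-\frac{5-4r+8r^2}4$ |
| 1; 11 | $2\sqrt6$ | $\frac{L_4-L_3}{8r}$ | $1-3r$ | $\frac{3-31r+42r^2}6$ | $-\frac{1+41r-50r^2}{10}$ | $-(1-r)^2$ |
| 2; 00 | $\sqrt2$ | $\frac{L_1-L_2}2$ | $1-2r-12r^2$ | $-\frac{1-5r+68r^2-84r^3}3$ | $-\frac{3-7r+76r^2-100r^3}5$ | $-1+2r-6r^2-4r^3$ |
| 2; 10 | $\sqrt2$ | $\frac{2T_3-2T_4-T_5-T_6}{4r}$ | $3-11r$ | $\frac{7-101r+156r^2}6$ | $\frac{1-57r+98r^2}5$ | $-\frac{4-7r+8r^2}2$ |
| 2; 01 | $\sqrt6$ | $\frac{T_1+T_2}{4r}$ | $1-5r$ | $\frac{2-24r+36r^2}3$ | $\frac{1-51r+96r^2}{10}$ | $-\frac{1+4r+8r^2}4$ |
| 2; 11 | $2\sqrt6$ | $-\frac{L_3+L_4}{8r}$ | $1-3r$ | $\frac{3-31r+42r^2}6$ | $\frac{1-31r+50r^2}{10}$ | $-r-r^2$ |
| 2; 12 | $2\sqrt3$ | $-\frac{T_5+T_6}{4r^2}$ | $1$ | $\frac{5-12r}6$ | $\frac{2-2r}5$ | $\frac12$ |

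Since $v_2^2$ may be large for a $2P$ state, we also keep $\mathbf q_2$ to all orders for $J=0$, at $\mathbf q_1=0$. The trace over $ab$ in Eq. (10) sets $\boldsymbol\epsilon_2=\mathbf q_2/q$, with $q=|\mathbf q_2|$. Then $t_2=q$, $\mathbf V_2=\boldsymbol\epsilon_2$ and $\mathbf A_2=0$. With $x=z_2/q$, $E=E_2$ and $\Lambda=1+E^2+wE$, Eq. (9) becomes

$$\begin{aligned}\text{longitudinal:}&\quad n_A/\sqrt r=2q/r-h\Lambda x,&&n_B/\sqrt r=-h\Lambda x-w\rho_2qx^2,\\ \text{transverse:}&\quad n_A=2\rho_1q-hx,&&n_B=-hx-\tfrac12q(1-x^2),\end{aligned}$$

after the azimuthal average. In addition, $d=\rho_1+hz_2=\rho_1(1+\zeta x)$ with $\zeta=hq/\rho_1$. Integrating over $x$ gives

$$\begin{aligned}c^0_{00}&=\frac1{2E}\left[\frac{\Lambda h^2\phi+6\rho_1\ell/r}{E\rho_1^2\rho_2}+\frac{\Lambda h^2(3\gamma-\phi)-w\rho_1\rho_2(3\gamma-2\phi)}{\rho_1^3}\right],\\ c^0_{10}&=\frac1{2rE}\left[\frac{h^2\phi+6\rho_1^2\ell}{E\rho_1^2\rho_2}+\frac{h^2(3\gamma-\phi)-\rho_1\phi}{\rho_1^3}\right],\end{aligned} \tag{13}$$

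where $\ell=\zeta^{-1}{\rm artanh}\,\zeta$, $\phi=3(\ell-1)/\zeta^2$ and $\gamma=1/(1-\zeta^2)$. Under the potential-model relation $\langle\mathbf q^{2n}\rangle=\langle\mathbf q^2\rangle^n$ [18], Eq. (13) resums for $X$ the class of corrections that Ref. [11] resummed for $S$ waves.

*Cross checks.* The results pass four tests.

1. The column $c^{\rm LO}$ reproduces all ten known amplitudes [4, 6].
2. At threshold, $\nu=\frac12$, rotational invariance requires $T_3=T_4=\sqrt rL_2$, $T_1=T_5=\sqrt rL_4$, $T_2=T_6=\sqrt rL_3$ and $\sqrt rL_1=T_4+T_5+T_6$, with $r$ given by Eq. (12). Every column of Table V obeys these seven relations.
3. The helicity selection rule requires $T_5+T_6=\mathcal O(\nu^2)$. The $\mathcal O(\nu)$ terms cancel in each of the three corrections.
4. For $r\to0$, the $(0,0)$ amplitudes are fixed by the twist-two distribution amplitude of $X$. Through $\mathcal O(\delta)$, the uniform field probes only its first moment, $\bar c\gamma^+\overleftrightarrow D^+c/(P^+)^2$. The contact term and the two leg emissions give $(\epsilon_{2z}\eta_z+\frac\delta2\boldsymbol\epsilon_2\cdot\boldsymbol\eta)/(1+\frac\delta2)^2$. This requires $L_1\to2-\delta$ and $L_2\to\delta$, as found in Table V.

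## III. Phenomenological results

We take $\sqrt s=10.58$ GeV, $M_1=3.097$ GeV, $M_2=3.862$ GeV and the two parameter sets of Ref. [2]. The numbers below come from substituting these values into the formulas above. To first order, the LO cross section is multiplied by

$$K_v=\Phi\,(1+k_\psi v_1^2+k_Xv_2^2+k_E\xi),\qquad\Phi=\frac{M_1M_2}{4m_c^2}\,\frac{2|\mathbf P|}{\sqrt{s(1-4r)}}. \tag{14}$$

The slopes $k_\psi$, $k_X$ and $k_E$ follow from Table I and are listed in Table II.

Equation (2) fixes $v_1^2$ and $v_2^2+\xi$, but $\xi$ itself is unknown for the $X(3860)$. As a benchmark we use the potential-model value $\xi=0$. Then $(v_1^2,v_2^2)=(0.21,0.76)$ for $m_c=1.4$ GeV and $(-0.23,0.21)$ for $m_c=1.75$ GeV. These subtracted matrix elements need not be positive.

For the benchmark we square the amplitudes without further expansion. For $J=2$ we use Eq. (4). For $J=0$ we use Eq. (13) at $E=M_2/2m_c$, multiplied by $1+v_1^2c^\psi/c^{\rm LO}$. We then apply $K_v$ to the NLO cross sections of Ref. [2], which assumes that the radiative and relativistic corrections multiply.

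**Table II.** Relativistic corrections to $\sigma(e^+e^-\to J/\psi+X(3860))$. Cross sections are in fb, and the errors are the rescaled renormalization-scale errors of Ref. [2]. Belle measures $21.7^{+3.9+2.9}_{-4.3-2.1}$ fb [1].

| $m_c$ (GeV) | $J^{PC}$ | $\Phi$ | $k_\psi$ | $k_X$ | $k_E$ | Benchmark $K_v$ | $\sigma_{\rm NLO}$ [2] | $K_v\sigma_{\rm NLO}$ |
|---|---|---|---|---|---|---|---|---|
| 1.4 | $0^{++}$ | 1.35 | −0.04 | −1.03 | −0.73 | 0.65 | 15.3 | $9.9^{+3.5}_{-2.2}$ |
| 1.75 | $0^{++}$ | 0.98 | −0.23 | −1.21 | −0.86 | 0.80 | 22.6 | $18.2^{+3.4}_{-3.8}$ |
| 1.4 | $2^{++}$ | 1.35 | −0.19 | −0.85 | −1.71 | 0.66 | 2.63 | 1.7 |
| 1.75 | $2^{++}$ | 0.98 | −0.57 | −1.20 | −1.91 | 0.87 | 2.54 | 2.2 |

Table II shows the following.

1. All slopes are negative, and the chromoelectric slope is comparable to or larger than the kinetic ones.
2. The $0^{++}$ prediction still agrees with Belle for $m_c=1.75$ GeV. For $m_c=1.4$ GeV it is now about two standard deviations low, counting only experimental and scale errors.
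3. Resummation matters for the lighter mass. Using Eq. (4) instead of Eq. (13) would give $K_v=0.51$ rather than 0.65. For the heavier mass the two agree to about 1%.
4. The $2^{++}$ prediction is an order of magnitude below the data. Taking $|\xi|\le0.3$ at fixed $M_2$ changes the bracket in Eq. (14) by less than 0.3, which cannot close this gap.

We turn to the angular distribution for $J=0$:

$$\frac{d\sigma}{d\cos\theta}\propto1+\alpha_\theta\cos^2\theta,\qquad\alpha_\theta=\frac{|\mathcal R|^2-1}{|\mathcal R|^2+1},\qquad\mathcal R=\frac{\mathcal A^0_{10}}{\mathcal A^0_{00}}. \tag{15}$$

The wave functions cancel in $\mathcal R$. The explicit charm mass also drops out if we use $\bar r=\nu/2=M_1M_2/[s-(M_1-M_2)^2]$. Table V and Eq. (12) give

$$\mathcal R=\frac{\sqrt{\bar r}\,(9-14\bar r)}{1+10\bar r-12\bar r^2}\left[1+\frac{(1-4\bar r)(b_\psi v_1^2+b_Xv_2^2+b_E\xi)}{(9-14\bar r)(1+10\bar r-12\bar r^2)}\right], \tag{16}$$

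$$b_\psi=\frac{35+208\bar r-440\bar r^2-24\bar r^3}{12},\quad b_X=\frac{67+80\bar r-56\bar r^2-152\bar r^3}{20},\quad b_E=-\frac{41-212\bar r+216\bar r^2-8\bar r^3}4.$$

Numerically,

$$\begin{aligned}X(3860):&\quad\mathcal R=1.27\,(1+0.17v_1^2+0.15v_2^2-0.20\,\xi),\\ \chi_{c0}(1P):&\quad\mathcal R=1.28\,(1+0.19v_1^2+0.16v_2^2-0.25\,\xi).\end{aligned} \tag{17}$$

For the $X(3860)$, the benchmark gives $\alpha_\theta=0.36$ at $m_c=1.4$ GeV and $0.23$ at $m_c=1.75$ GeV. More generally, suppose that $|v_1^2|$, $|v_2^2|$ and $|\xi|$ are all at most 0.5. Equation (17) then gives $-0.07<\alpha_\theta<0.44$ for the $X(3860)$, and $\alpha_\theta\gtrsim-0.11$ for the $\chi_{c0}(1P)$.

For the latter state Belle found $\alpha_\theta=-1.01^{+0.38}_{-0.33}$ [19]. The factorizable $\mathcal O(v^2)$ corrections calculated here therefore do not remove the discrepancy emphasized in Ref. [7]. We have not refitted the $X(3860)$ distributions.

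The radiative corrections also raise $|\mathcal R|$. Let $\Delta_n$ be the difference between the $n$-loop coefficients of the $(1,0)$ and $(0,0)$ amplitudes. Table 1 of Ref. [7], with $m_c=1.68$ GeV and $\mu_r=\sqrt s/2$, gives $\Delta_1=0.45-1.24i$, $\Delta_2=8.16-8.85i$ and $c^{(1)}_{00}=0.42+0.78i$. With $\alpha_s=0.209$ and $\beta_0=23/3$, the ratio $\mathcal R$ is multiplied by

$$1+\frac{\alpha_s}\pi\Delta_1+\frac{\alpha_s^2}{\pi^2}\left[\Delta_2+\Delta_1\Big(\frac{\beta_0}4\ln\frac{\mu_r^2}{m_c^2}-c^{(1)}_{00}\Big)\right]\simeq1.07-0.14i. \tag{18}$$

Combining this with Eq. (17) at the same charm mass and $\xi=0$, we predict $|\mathcal R|\simeq1.39$ and $\alpha_\theta\simeq0.32$ for the $X(3860)$.

## IV. Summary

We have derived the tree-level $\mathcal O(v^2)$ coefficients of all ten helicity amplitudes of $e^+e^-\to J/\psi+\chi_{cJ}$, and resummed the kinetic terms of the scalar state. For the $X(3860)$, our benchmark lowers the $0^{++}$ cross section by 20–35% and leaves the $2^{++}$ assignment strongly disfavored. The corrections are too small to produce a strongly negative angular parameter.

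The chromoelectric coefficient is known only at leading order in $1/N_c$. The omitted color structures need not be negligible at Belle energies, because in one of them the hard gluon has virtuality $4m_c^2$ rather than $s/4$. These terms and the $\mathcal O(\alpha_sv^2)$ corrections remain to be calculated.

## Appendix

We use $\omega=1-\nu$, $\mu=1+\nu$, $\beta=\nu h$ and $\bar\rho_i=\nu\rho_i$, so that $\beta^2=1-2\nu$. The longitudinal photon polarization is $e=\sqrt r\,(E_1\hat z_1+E_2\hat z_2)$, where $\hat z_1=(h,0,0,w)$ and $\hat z_2=(0,0,0,1)$ in the rest frame of pair 2.

In components,

$$G=2t_1t_2+w(V_{1z}V_{2z}-A_{1z}A_{2z})+\mathbf V_{1\perp}\cdot\mathbf V_{2\perp}-\mathbf A_{1\perp}\cdot\mathbf A_{2\perp}.$$

For a photon polarized along $x$, Eq. (9) reads

$$\begin{aligned}n_A&=-q_{1x}G+2\rho_1t_2W_{1x}+\kappa+\kappa',\qquad n_B=-q_{2x}G+2\rho_2t_1W_{2x}+\kappa-\kappa',\\ \kappa&=-h[E_2(V_{1z}V_{2x}-A_{1z}A_{2x})+E_1(V_{1x}V_{2z}-A_{1x}A_{2z})],\\ \kappa'&=\rho_1(V_{2y}A_{1z}+V_{1z}A_{2y})-\rho_2(V_{2z}A_{1y}+V_{1y}A_{2z}).\end{aligned} \tag{A1}$$

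For a longitudinal photon it reads

$$\begin{aligned}n_A/\sqrt r&=(hE_1E_2-\rho_1z_1)G+(2t_2W_{1z}+\kappa_L+\kappa_L')/r,\\ n_B/\sqrt r&=(hE_1E_2-\rho_2z_2)G+(2t_1W_{2z}+\kappa_L-\kappa_L')/r,\\ \kappa_L&=-h(V_{1z}V_{2z}-A_{1z}A_{2z}),\qquad\kappa'_L=(\mathbf V_2\times\mathbf A_1-\mathbf V_1\times\mathbf A_2)_z.\end{aligned} \tag{A2}$$

Below, $N$ stands for $\nu^2n/\sqrt r$ in $L_{1,2}$, for $\nu n/\sqrt r$ in $L_{3,4}$, and for $\nu n$ in $T_j$. The momentum being expanded is written $\mathbf q=(q_x,q_y,z)$. We put $E=1+q^2/2$ and $U_j=E-q_j^2/2$, so that $\nu/r=2E$ to the required order.

*1) The $v_2^2$ terms.* Set $\mathbf q_1=0$ and $\mathbf q=\mathbf q_2$. Then $\bar\rho_1=1+\omega q^2/2$ and $\bar\rho_2=1+\nu q^2/2$. Each entry of Table V is the $P$-wave projection of $N_AP_A+N_BP_B$, with the numerators of Table III and

$$\begin{aligned}P_A&=1-\tfrac32q^2-\beta z\left(1-\tfrac{3+\omega}2q^2\right)+\beta^2z^2-\beta^3z^3,\\ P_B&=1-\tfrac{1+2\omega}2q^2-2\beta z\left(1-\tfrac{1+3\omega}2q^2\right)+3\beta^2z^2-4\beta^3z^3.\end{aligned} \tag{A3}$$

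The projection acts as $q_b\to1$, $q_b^3\to3q^2/5$, and $q_bq_j^2\to q^2/5$ for $j\ne b$.

**Table III.** Numerators for the $v_2^2$ terms.

| | $N_A$ | $N_B$ |
|---|---|---|
| $L_1$ | $-\beta\mu EU_z+4\nu Ez$ | $-(\beta\mu E+\omega\bar\rho_2z)U_z$ |
| $L_2$ | $\beta\mu q_xz/2+4\nu Eq_x$ | $(\beta\mu+\omega z)q_xz/2$ |
| $L_3$ | $\beta EU_x-2Ez$ | $(\beta E-\bar\rho_2z)U_x+2Ez$ |
| $L_4$ | $-\beta q_xz/2+2Eq_x$ | $-(\beta-z)q_xz/2-2Eq_x$ |
| $T_1$ | $-\beta EU_x+\bar\rho_1z$ | $-\beta EU_x-\bar\rho_1z+\omega q_x^2z/2$ |
| $T_2$ | $\beta q_xz/2-\bar\rho_1q_x$ | $\beta q_xz/2+\bar\rho_1q_x-\omega q_xU_z$ |
| $T_3$ | $-\beta U_z+2\bar\rho_1z$ | $-\beta U_z+\nu q_x^2z/2$ |
| $T_4$ | $\beta q_yz/2+2\bar\rho_1q_y$ | $\beta q_yz/2+\nu q_x^2q_y/2$ |
| $T_5$ | $\bar\rho_2q_y$ | $-\bar\rho_2q_y+\nu q_x^2q_y/2$ |
| $T_6$ | $-\bar\rho_2q_x$ | $\bar\rho_2q_x-\nu q_xU_y$ |

*2) The $v_1^2$ terms.* Set $\mathbf q=\mathbf q_1$ and write $N=N^0+q_2^bN^1$. Now $\bar\rho_1=1+\nu q^2/2$ and $\bar\rho_2=1+\omega q^2/2$. Each entry of Table V is the average, with $q_iq_j\to q^2\delta_{ij}/3$, of

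$$N_A^1S_A+N_B^1S_B-\begin{cases}N_A^0Z_A+N_B^0Z_B,&b=z,\\ \nu q_b(N_A^0+N_B^0),&b=x,y.\end{cases} \tag{A4}$$

The numerators are in Table IV, and the denominators of Eq. (8) give

$$\begin{aligned}S_A&=1-(\tfrac12+\omega)q^2-2\beta z+3\beta^2z^2,\qquad S_B=1-\tfrac32q^2-\beta z+\beta^2z^2,\\ Z_A&=\beta-\tfrac32\beta\omega q^2+(\omega-3\beta^2)z+(6\beta^3-3\beta\omega)z^2,\\ Z_B&=2\beta-3\beta q^2+(\omega-3\beta^2)z+(4\beta^3-2\beta\omega)z^2.\end{aligned} \tag{A5}$$

**Table IV.** Numerators for the $v_1^2$ terms. Terms that cannot contribute to Eq. (A4) at order $q^2$ are dropped.

| | $N_A^0$ | $N_B^0$ | $N_A^1$ | $N_B^1$ |
|---|---|---|---|---|
| $L_1$ | $-\beta\mu EU_z-\omega z$ | $-\beta\mu EU_z+4\nu z$ | $4\nu E+2\nu\beta z$ | $2\nu\beta z-\omega\bar\rho_2U_z$ |
| $L_2$ | $-2\nu q_x$ | $2\nu q_x$ | $4\nu E+2\nu\beta z$ | $2\nu\beta z$ |
| $L_3$ | $\beta EU_x+z$ | $\beta EU_x-2z$ | $-\beta z+z^2-2EU_x$ | $-\beta z+(2E-\bar\rho_2)U_x$ |
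| $L_4$ | $0$ | $4q_x$ | $\beta z-z^2+2EU_x$ | $\beta z-2EU_x$ |
| $T_1$ | $-\beta U_z$ | $-\beta U_z+2z$ | $\bar\rho_1U_z-\nu q_x^2$ | $-\bar\rho_1U_z$ |
| $T_2$ | $\nu q_x$ | $-q_x$ | $-\bar\rho_1U_z+\nu q_x^2$ | $(\bar\rho_1-\omega)U_z$ |
| $T_3$ | $-\beta EU_x-z$ | $-\beta EU_x+z$ | $2\bar\rho_1+\beta^2q_x^2$ | $0$ |
| $T_4$ | $-q_y$ | $q_y$ | $2\bar\rho_1+\beta^2q_x^2$ | $0$ |
| $T_5$ | $0$ | $2q_y$ | $\beta z+\bar\rho_2U_y-\omega q_x^2$ | $\beta z-\bar\rho_2U_y$ |
| $T_6$ | $\omega q_x$ | $-q_x$ | $-\beta z-\bar\rho_2U_y+\omega q_x^2$ | $-\beta z+(\bar\rho_2-\nu)U_y$ |

*3) The $\xi$ terms.* Here $Q$ and $e$ are evaluated with $E_1=1$ and $E_2=1+\delta/2$. Through $\mathcal O(\delta)$, the denominators in Eq. (11) are

$$k^2=\frac2\nu,\quad k'^2=k^2(1+\delta),\quad D_0=\frac4\nu,\quad D_A=D_0\Big(1+\frac{1+\nu}2\delta\Big),\quad D_B=D_0\Big(1+\frac{2-\nu}2\delta\Big).$$

Let $t=\boldsymbol\epsilon_2\cdot\boldsymbol\eta$ and $\Theta=\frac12[\not{\eta},\not{\epsilon}_2]$. We use

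$$\Pi_2\not{\eta}=-(t+\Theta)(1-\not{u}),\qquad\not{\eta}\Pi_2=(\Theta-t)(1+\not{u}),\qquad\Pi_2\not{u}=-\not{u}\Pi_2=\Pi_2.$$

Define also $f_A(U)=-2(u_1\cdot e)(\epsilon_1\cdot U)-f(\epsilon_1,U)$ and $f_B(U)=2(u\cdot e)(\epsilon_1\cdot U)-f(\epsilon_1,U)$. Equation (11) becomes

$$\begin{aligned}\frac{\mathcal G}{\nu^2}={}&t\,f(\epsilon_1,u_1)\left(1-\tfrac32\delta\right)-(e\cdot\eta)(\epsilon_1\cdot\epsilon_2)\\&+\beta\eta_z\left[\tfrac12f_A(\epsilon_2)\left(1-\tfrac{3+\nu}2\delta\right)+f_B(\epsilon_2)\left(1-\tfrac{3-\nu}2\delta\right)\right]\\&-\delta\,t\left[\tfrac14f_A(u)+\tfrac{4-\nu}8f_B(u)+\tfrac12(u\cdot e)(\epsilon_1\cdot u)\right]+\frac{\nu\delta}8\Sigma,\end{aligned} \tag{A6}$$

where

$$\begin{aligned}\Sigma={}&{\rm tr}[\not{\epsilon}_1\Theta\not{u}F]+{\rm tr}[\not{\epsilon}_1\not{\epsilon}_2Y\not{\eta}\not{u}]+2\,{\rm tr}[(\not{u}\Pi_1\not{\eta}-\not{\eta}\Pi_1\not{u})\Pi_2Y]\\ ={}&-2t(u\cdot e)(\epsilon_1\cdot u)-5t\,f(\epsilon_1,u)-2(\epsilon_1\cdot u)f(\eta,\epsilon_2)-4(\epsilon_1\cdot\epsilon_2)f(\eta,u)\\&+[(4w-2)\,\epsilon_1\cdot\eta-4(\epsilon_1\cdot u)(u_1\cdot\eta)]f(\epsilon_2,u)+8h^2e_x\epsilon_{2y}(\epsilon_{1y}\eta_x-\epsilon_{1x}\eta_y).\end{aligned} \tag{A7}$$

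Take $\boldsymbol\epsilon_2$ along axis $a$ and $\boldsymbol\eta$ along axis $b$. At $\delta=0$, Eq. (A6) gives the LO column of Table V, as gauge invariance demands. Its linear term gives the last column.

**Table V.** The ten components at fixed $\nu$. "L" denotes the longitudinal photon polarization.

| | $(e,\epsilon_1,a,b)$ | LO | $v_1^2$ | $v_2^2$ | $\xi$ |
|---|---|---|---|---|---|
| $L_1$ | (L,$z,z,z$) | $2+2\nu-6\nu^2$ | $\frac{-2+2\nu-16\nu^2+21\nu^3}3$ | $\frac{-7-3\nu-13\nu^2+25\nu^3}5$ | $-1-3\nu+6\nu^2-\nu^3$ |
| $L_2$ | (L,$z,x,x$) | $4\nu$ | $-2\nu$ | $-\frac{1+15\nu+5\nu^2}5$ | $1-6\nu+3\nu^2$ |
| $L_3/\nu$ | (L,$x,x,z$) | $-4+6\nu$ | $\frac{13\nu-21\nu^2}3$ | $\frac{10+6\nu-25\nu^2}5$ | $4-7\nu+\nu^2$ |
| $L_4/\nu$ | (L,$x,z,x$) | $0$ | $0$ | $-\frac{2+5\nu}5$ | $-2+3\nu$ |
| $T_1/\nu$ | $(x,z,x,z)$ | $3-6\nu$ | $\frac{1-23\nu+42\nu^2}6$ | $\frac{-7-3\nu+25\nu^2}5$ | $-3+6\nu-\nu^2$ |
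| $T_2/\nu$ | $(x,z,z,x)$ | $-1+\nu$ | $\frac{1+5\nu-6\nu^2}6$ | $\frac{6+5\nu-2\nu^2}{10}$ | $\frac{3-4\nu}2$ |
| $T_3/\nu$ | $(x,x,z,z)$ | $5-6\nu$ | $\frac{-2-9\nu+14\nu^2}2$ | $\frac{-16-5\nu+25\nu^2}5$ | $-5+7\nu-\nu^2$ |
| $T_4/\nu$ | $(x,x,y,y)$ | $2$ | $-\frac{2+5\nu}3$ | $-\frac{19+11\nu}{10}$ | $-\frac{3+\nu}2$ |
| $T_5/\nu$ | $(x,y,x,y)$ | $0$ | $\frac{-2+4\nu}3$ | $-\frac{4+\nu}{10}$ | $\frac{-2+3\nu}2$ |
| $T_6/\nu$ | $(x,y,y,x)$ | $-\nu$ | $\frac{4-7\nu+6\nu^2}6$ | $\frac{4+7\nu+2\nu^2}{10}$ | $1-\nu$ |

The remaining components follow from rotations about the $z$ axis. In particular, $(x,x,x,x)$ equals $T_4+T_5+T_6$.
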